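\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dv}{\operatorname{div}}

\title{Uniform Virtual Nilpotency of Galois Covers without Quotients of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite \'etale Galois cover of a fixed smooth complex
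quasi-projective variety either dominates a positive-dimensional variety
of general type, or has a Galois group containing a nilpotent subgroup of
bounded index and class. Hence almost every member of an expander family
of Galois covers dominates a variety of general type. This answers a
question of Ellenberg--Hall--Kowalski for Galois covers; without the
Galois hypothesis the answer is negative. More precisely, finitely many
fibrations of the base suffice to split every Galois cover into a part of
general type and a part that is nilpotent up to bounded index. The proof
tests all covers on a single birational model, on which their ramification
is truncated to finitely many types. When the test fails, Campana's core
and the Jiang--Li theorem on special varieties lower the dimension.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $U$ be a smooth connected complex quasi-projective variety, and fix a
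finite symmetric generating set of $\pi_1(U)$. A \emph{Galois cover} is a
connected finite \'etale Galois morphism $V\to U$. Its group $G$ is a
quotient of $\pi_1(U)$, and we write $\lambda_1(G)$ for the least nonzero
eigenvalue of the Laplacian of the resulting Cayley graph. A family of
Galois covers is an \emph{expander family} if $|G|\to\infty$ and
$\lambda_1(G)$ is bounded away from zero. We call a finite group
\emph{$J$-nilpotent} if it has a nilpotent subgroup whose index and class
are both at most $J$. Our main result is the following.

\begin{theorem}\label{thm:main}
There are constants $J,C,\varepsilon>0$, depending only on $U$ and the
generating set, with the following property. If a Galois cover $V\to U$
with group $G\ne1$ dominates no positive-dimensional variety of general
type, then $G$ is $J$-nilpotent and
\[
 \lambda_1(G)\le C\,|G|^{-\varepsilon}.
\]
In particular, all but finitely many members of an expander family of
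Galois covers of $U$ dominate a positive-dimensional variety of general
type.
\end{theorem}

Here domination is by a rational map, and general type always refers to a
smooth projective model, with no boundary.

The next theorem is more precise, and remains informative when $U$ itself
dominates a variety of general type. Given a rational fibration
$f:U\dashrightarrow B$, the Stein factorization of $V\dashrightarrow B$
is a diagram
\[
\begin{tikzcd}[column sep=large]
V \arrow[r,dashed] \arrow[d,"G"'] & V_f \arrow[d,dashed,"G/N_f"] \\
U \arrow[r,dashed,"f"'] & B ,
\end{tikzcd}
\]
where $N_f\triangleleft G$ is the kernel of the birational action of $G$
on $V_f$. A point is considered to be of general type.

\begin{theorem}\label{thm:structure}
There are an integer $J$ and a finite set $\mathcal F$ of rational
fibrations of $U$ such that, for every Galois cover $V\to U$, some
$f\in\mathcal F$ has $V_f$ of general type and $N_f$ $J$-nilpotent.
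\end{theorem}

For example, a Galois cover whose group is nonabelian, simple and large
enough is birationally the pullback of a cover of general type along one
of these fibrations. This consequence and an arithmetic one are recorded
in Proposition~\ref{prop:consequences}. The constant $J$ is not effective,
and we do not determine the optimal nilpotency class.

\medskip\noindent\textbf{Previous work.}
When $U$ is a curve, Ellenberg--Hall--Kowalski proved that genus and
gonality tend to infinity in an expander family of covers
\cite[Section~2]{ehk}. They only need the \emph{esperantist} bound
$\lambda_1(G)\ge c(\log2|G|)^{-A}$. In \cite[Section~6]{ehk} they ask for
a higher-dimensional analogue, with domination of a variety of general
type in place of large genus. Under the Bombieri--Lang conjecture, such
domination prevents rational points from being Zariski dense.
Theorem~\ref{thm:main} provides the analogue for Galois covers, including
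esperantist families. Proposition~\ref{prop:examples} shows that the
Galois hypothesis is necessary, and that ``nilpotent'' cannot be replaced
by ``abelian''.

Earlier results in higher dimension impose additional structure. Mumford
showed that sufficiently deep covers of locally symmetric varieties are of
general type~\cite{mumford}. Brunebarbe proved this for covers of large
prime level attached to an integral variation of Hodge structure whose
period map has discrete fibers~\cite[Theorem~1.1]{brunebarbe}. Assuming
the minimal model conjectures, Koll\'ar described finite covers of
projective varieties with generically large algebraic fundamental group,
birationally, as abelian fibrations over varieties of general type
\cite[Section~6]{kollar}. If $V$ is rationally connected, then $G$ has an
abelian subgroup of bounded index by Prokhorov--Shramov~\cite{ps} and
Birkar~\cite{birkar}.

The deepest input to our proof is the theorem of Jiang--Li that special
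quasi-projective varieties have virtually nilpotent fundamental group
\cite[Theorem~1.1]{jl}. It appears in a 2026 preprint, and depends in turn
on OpenAI's existence theorem for good minimal models. It does not apply
directly to our covers, which need not be special, and it supplies no
bound that is uniform in $V$.

\medskip\noindent\textbf{Sketch of proof.}\par

\smallskip\noindent\emph{Finitely many ramification types.}
Whether $V$ is of general type depends on its ramification along all
divisorial valuations of $\CC(U)$. We reduce this to a finite amount of
data. Proposition~\ref{prop:test} constructs one smooth projective model
$Y$ of $U$, an SNC divisor $\sum D_j$ on $Y$, and an integer $M$. If $V$
has ramification index $e_j$ along $D_j$, put
\[
 \Delta_V=\sum_{e_j<M}\Bigl(1-\frac1{e_j}\Bigr)D_j+\sum_{e_j\ge M}D_j .
\]
Only finitely many boundaries arise in this way, and bigness of
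$K_Y+\Delta_V$ implies that $V$ is of general type. The integer $M$ comes
from a uniform bound on pseudoeffective thresholds. It depends only on the
dimension, so it can be fixed before $Y$ is chosen.

\smallskip\noindent\emph{Lowering the dimension.}
Suppose that $K_Y+\Delta_V$ is not big. We realize its finite weights by
the multiple fibers of a smooth variety $S\to Y$ fibered in tori. The core
of $S$ descends to a fibration $f:Y\dashrightarrow B$ with
$\dim B<\dim Y$. Its fibers are covered by special varieties, so $N_f$ is
a quotient of a virtually nilpotent group. Both this group and $f$ depend
only on $\Delta_V$ (Proposition~\ref{prop:nonbig}).

\smallskip\noindent\emph{Nilpotent extensions.}
We apply induction to $V_f\dashrightarrow B$. If no quotient of general
type appears, both $N_f$ and $G/N_f$ are nilpotent up to bounded index.
For abstract groups this would give only solvability. Here the action on
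the abelianization of $N_f$ comes from the monodromy of $f$, and Deligne's
semisimplicity theorem makes it unipotent on a subgroup of bounded index
(Proposition~\ref{prop:extension}). This proves the nilpotency assertion
of Theorem~\ref{thm:main}, and polynomial growth gives the spectral bound.

\smallskip\noindent\emph{The relative statement.}
Once $V_f$ is of general type, we repeat the argument on the geometric
generic fiber of $f$. Any fibration found there can be enlarged to a
Galois invariant one, which descends to $U$. Additivity of the Kodaira
dimension then produces a quotient of general type of larger dimension.
After at most $\dim U$ steps we obtain Theorem~\ref{thm:structure}.

\section{Fibrations and finite quotients}\label{sec:fibrations}

We describe the cover induced on the base of a fibration, and reformulate
uniform nilpotency in terms of a single quotient of the fundamental group.
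We then give the two examples mentioned in the introduction.

Varieties are irreducible. We identify Galois covers of $U$ with finite
quotients of the finitely generated group $\pi_1(U)$. For a dense open
$U^\circ\subset U$, the map $\pi_1(U^\circ)\to\pi_1(U)$ is onto, so
restriction to $U^\circ$ does not change the group of a cover. The lower
central series of a group $H$ is denoted by
$H=\gamma_1H\supseteq\gamma_2H\supseteq\cdots$.

\subsection{Induced covers}

\begin{definition}\label{def:induced}
A \emph{fibration} is a dominant rational map $f:U\dashrightarrow B$ such
that $\CC(B)$ is algebraically closed in $\CC(U)$. For a Galois cover
$V\to U$ with group $G$, let $V_f$ be a smooth projective model of the
algebraic closure of $\CC(B)$ in $\CC(V)$. This field is stable under $G$.
We denote by $N_f$ the subgroup that fixes it pointwise.
\end{definition}

By generic smoothness and \cite[Corollaire~5.1]{verdier}, there are smooth
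quasi-projective dense opens $U^\circ\subset U$ and $B^\circ\subset B$
such that $f:U^\circ\to B^\circ$ is a smooth morphism and a topological
fiber bundle with connected fiber $F$. We call this a \emph{bundle model}
of $f$. It is chosen independently of $V$.

\begin{lemma}\label{lem:induced}
On a bundle model, $N_f$ is the image of $\pi_1(F)$ in $G$, and $V_f$ is
birational to a Galois cover $W\to B^\circ$ with group $G/N_f$. If $g$ is
a fibration of $B^\circ$, then $gf$ is a fibration of $U$, and $V_{gf}$ is
birational to $W_g$.
\end{lemma}

\begin{proof}
Let $N$ be the image of $\pi_1(F)$. The homotopy sequence shows that $N$
is normal and that $G/N$ is a quotient of $\pi_1(B^\circ)$. Let
$W\to B^\circ$ be the corresponding cover. Its pullback to $U^\circ$ is
$(V|_{U^\circ})/N$. Each fiber of $V|_{U^\circ}\to W$ is a connected
$N$-cover of a fiber of $f$, hence smooth and irreducible. Thus $\CC(W)$
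is algebraically closed in $\CC(V)$, so $\CC(W)=\CC(V_f)$ and $N=N_f$. The
last assertion follows from transitivity of relative algebraic closure.
\end{proof}

We say that a function field is of general type if its smooth projective
models are.

\begin{lemma}\label{lem:general-type}
Let $k$ be algebraically closed of characteristic zero.
\begin{enumerate}[label=(\roman*)]
\item If the base and the geometric generic fiber of a fibration over $k$
are of general type, then so is its source.
\item Let $L$ be a function field over $k$. Let $R_1,\ldots,R_s$ be
subfields of general type over $k$, each algebraically closed in $L$. Then
the algebraic closure of $R_1\cdots R_s$ in $L$ is of general type.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Viehweg's additivity theorem \cite[Satz~III]{viehweg}.
Abramovich deduces from it that $R_1R_2$ is of general type
\cite[Lemma~1.3 and its proof]{abramovich}. A finite extension of a field
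of general type is of general type, so (ii) follows by induction on $s$.
\end{proof}

\subsection{Uniform nilpotency and examples}

\begin{lemma}\label{lem:uniform}
Let $\pi$ be finitely generated. A family of finite quotients of $\pi$
consists of $J$-nilpotent groups for a common $J$ if and only if all its
members factor through one virtually nilpotent quotient of $\pi$.
\end{lemma}

\begin{proof}
Let $\pi_0$ be the intersection of the finitely many subgroups of $\pi$ of
index at most $J$. Every $J$-nilpotent quotient kills $\gamma_{J+1}\pi_0$,
and $\pi/\gamma_{J+1}\pi_0$ is virtually nilpotent. Conversely, passing to
a quotient increases neither the index nor the class of a nilpotent
subgroup.
\end{proof}

\begin{proposition}\label{prop:examples}
There are smooth quasi-projective surfaces $U_1$ and $U_2$ as follows.
\begin{enumerate}[label=(\roman*)]
\item The surface $U_1$ has connected finite \'etale covers of unbounded
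degree which are rational and whose Schreier graphs form an expander
family.
\item For every prime $p$, the surface $U_2$ has a Galois cover which
dominates no positive-dimensional variety of general type, and whose group
has no abelian subgroup of index less than $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U_1\to\PP^1\setminus\{0,1,\infty\}$ be the Legendre elliptic scheme
$y^2=x(x-1)(x-t)$. Solving for $t$ shows that $U_1$ is rational. Its
monodromy group $\Gamma$ has finite index in $\mathrm{SL}_2(\ZZ)$.
Multiplication by $m$ is an \'etale cover $U_1\to U_1$, and $\pi_1(U_1)$
acts on its fiber $(\ZZ/m)^2$ through the affine action of
$\ZZ^2\rtimes\Gamma$. The Schreier graphs expand by Margulis's argument
\cite{margulis}: the pair $(\ZZ^2\rtimes\Gamma,\ZZ^2)$ has relative
property~(T), and $\ZZ^2$ acts transitively.

Let $U_2$ be the complement of the zero section in a line bundle of degree
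one on an elliptic curve. Its fundamental group is the integral Heisenberg
group. Reduction modulo $p$ defines a cover whose group is nonabelian of
order $p^3$. This cover is fibered in copies of $\CC^*$ over an elliptic
curve, so it dominates no positive-dimensional variety of general type.
\end{proof}

\section{Ramification boundaries}\label{sec:boundaries}

We attach to each Galois cover one of finitely many boundaries on a fixed
model. If the adjoint of that boundary is big, the cover is of general
type. Otherwise we construct a fibration with virtually nilpotent fiber
group, on which the induction of Section~\ref{sec:induction} runs.
Boundaries weighted by the orders of meridians are also the main tool
of~\cite{jl}.

\begin{definition}\label{def:weighted}
A \emph{weighted pair} consists of a smooth projective variety $Y$, a
simple normal crossing (SNC) divisor $D=\sum D_j$, and weights
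$m_j\in\ZZ_{\ge1}\cup\{\infty\}$. Its boundary and its group are
\[
 \Delta=\sum_j\Bigl(1-\frac1{m_j}\Bigr)D_j,\qquad
 \Pi=\pi_1(Y\setminus D)/
 \langle\!\langle\mu_j^{m_j}:m_j<\infty\rangle\!\rangle ,
\]
where $\mu_j$ is a meridian of $D_j$ and $1/\infty=0$.
\end{definition}

\subsection{A finite test for general type}

We use the following theorem of Hacon--McKernan--Xu
\cite[Section~7]{hmx}. In this form it is the case of
\cite[Theorem~8.1]{bz} with zero nef part.

\begin{theorem}\label{thm:threshold}
Fix $n$ and a set $\Lambda\subset[0,1]$ satisfying the descending chain
condition. There is $\theta\in(0,1)$ such that $K_Y+\theta\Delta$ is big
whenever $(Y,\Delta)$ is a projective log canonical pair of dimension $n$,
the coefficients of $\Delta$ lie in $\Lambda$, and $K_Y+\Delta$ is big.
\end{theorem}

\begin{proposition}\label{prop:test}
Let $U$ be smooth quasi-projective of dimension $n\ge1$. There are an
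integer $M$, a smooth projective variety $Y$, and an SNC divisor
$D=\sum D_j$ whose complement is a dense open of $U$, with the following
property. For a Galois cover $V\to U$, let $e_j$ be its ramification index
along $D_j$, and let $\Delta_V$ be the boundary with weights
\begin{equation}\label{eq:truncation}
 m_j=\begin{cases}e_j&\text{if }e_j<M,\\ \infty&\text{if }e_j\ge M.\end{cases}
\end{equation}
If $K_Y+\Delta_V$ is big, then $V$ is of general type.
\end{proposition}

\begin{proof}
\emph{Choice of the model.}
Apply Theorem~\ref{thm:threshold} to
$\Lambda=\{1-1/m:m\ge1\}\cup\{1\}$. The big cone is convex, so we may
increase $\theta$ and assume $\theta=1-1/M$ for an integer $M\ge2$.

Let $X$ be a smooth projective compactification of $U$ with SNC boundary
$\Sigma$. The pair $(X,\theta\Sigma)$ is klt. Hence only finitely many
prime divisors $E$ over $X$ have negative discrepancy
$a(E,X,\theta\Sigma)$ \cite[Proposition~2.36]{km}. Choose a log resolution
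$\nu:Y\to X$ on which all of them appear. Let $D$ be the union of
$\nu^{-1}(\Sigma)$ and the exceptional divisors.

\emph{Poles along divisorial valuations.}
Suppose that $K_Y+\Delta_V$ is big. Then $K_Y+\theta\Delta_V$ is big. For
sufficiently divisible $k$, regard a section of $k(K_Y+\theta\Delta_V)$ as
a rational $k$-canonical form $s$ of $\CC(U)$ satisfying
\begin{equation}\label{eq:section}
 \dv_Y(s)+k\theta\Delta_V\ge0 .
\end{equation}
For a prime divisor $E$ over $X$, let $e(E)$ be the ramification index of
$\CC(V)/\CC(U)$ along $E$. We claim that
\begin{equation}\label{eq:poles}
 \ord_E(s)\ge-k\Bigl(1-\frac1{e(E)}\Bigr).
\end{equation}

First let $E=D_j$. By \eqref{eq:section}, it is enough to check that
$\theta(1-1/m_j)\le1-1/e_j$. This is clear when $m_j=e_j$. When
$m_j=\infty$, it follows from $e_j\ge M$. If $E$ is a prime divisor of $Y$
outside $D$, then \eqref{eq:section} gives $\ord_E(s)\ge0$.

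It remains to consider a divisor $E$ exceptional over $Y$. Since
$\nu_*\Delta_V\le\Sigma$, pushing \eqref{eq:section} forward shows that
$\dv_X(s)+k\theta\Sigma$ is effective. The definition of discrepancy gives
\[
 \ord_E(s)=\ord_E\bigl(\dv_X(s)+k\theta\Sigma\bigr)
   +k\,a(E,X,\theta\Sigma).
\]
The last term is nonnegative by the choice of $Y$. This proves
\eqref{eq:poles}.

\emph{Pullback to the cover.}
Let $E'$ be a prime divisor on a smooth projective model $\overline V$ of
$V$. Its valuation restricts to $e(E)\ord_E$ for a prime divisor $E$ over
$X$. The Hurwitz formula and \eqref{eq:poles} give
\[
 \ord_{E'}(s)=e(E)\ord_E(s)+k\bigl(e(E)-1\bigr)\ge0 .
\]
Thus $H^0(Y,k(K_Y+\theta\Delta_V))$ embeds in
$H^0(\overline V,kK_{\overline V})$ for all sufficiently divisible $k$.
Hence $K_{\overline V}$ is big.
\end{proof}

\subsection{Adjoints that are not big}

Let $S$ be smooth quasi-projective, with a smooth projective
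compactification $\overline S$ and SNC boundary $\partial$. A
\emph{logarithmic tensor} on $S$ is a global section of a tensor power of
some $\Omega^p_{\overline S}(\log\partial)$. This notion is independent of
the compactification, and logarithmic tensors pull back under morphisms
\cite[Chapter~11]{iitaka}. The variety $S$ is \emph{special} if there is
no $p\ge1$ for which $\Omega^p_{\overline S}(\log\partial)$ has a
saturated rank-one subsheaf of Iitaka dimension $p$.

We need two results. The first is the logarithmic case of Campana's core
theorem \cite[Th\'eor\`eme~10.1]{campana}; see also Lu~\cite{lu}.

\begin{theorem}\label{thm:core}
There is an almost holomorphic fibration
$c:\overline S\dashrightarrow B$ whose very general fiber meets $S$ in a
special variety. If $p=\dim B>0$, then the saturation $\mathcal L$ of
$c^*K_B$ in $\Omega^p_{\overline S}(\log\partial)$ has Iitaka dimension
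$p$, and $c$ is its Iitaka fibration.
\end{theorem}

The second is due to Jiang--Li \cite[Theorem~1.1]{jl}. We will not use its
bound on the class.

\begin{theorem}\label{thm:special}
If $S$ is a special smooth complex quasi-projective variety, then some
finite-index subgroup of $\pi_1(S)$ is nilpotent of class at most two.
\end{theorem}

To apply these results to a weighted pair, we replace the pair by a
Seifert bundle. The device of passing to an auxiliary variety whose
fundamental group surjects onto an orbifold group is also used
in~\cite{openai}, for a different construction.

\begin{proposition}\label{prop:nonbig}
Consider a weighted pair of dimension $n\ge1$, with boundary $\Delta$ and
group $\Pi$. Suppose that $K_Y+\Delta$ is not big. Then there is a
fibration $f:Y\setminus D\dashrightarrow B$ with $\dim B<n$ such that, on
a bundle model with fiber $F$, the image of $\pi_1(F)$ in $\Pi$ is
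virtually nilpotent.
\end{proposition}

\begin{proof}
\emph{A smooth variety carrying the weights.}
Number the components so that $m_1,\ldots,m_r$ are the finite weights, and
put $Y_0=Y\setminus\bigcup_{j>r}D_j$. Let $P\to Y_0$ be the fiber product
of the complements of the zero sections in $\mathcal O(-D_j)$, for
$j\le r$. The canonical section of $\mathcal O(D_j)$ defines a function
$t_j$ on $P$ whose divisor is the inverse image of $D_j$. Set
\[
 S=\{z_j^{m_j}=t_j\text{ for }1\le j\le r\}\subset P\times\CC^r ,
\]
and let $q:S\to Y$ be the projection. Since $D$ is SNC, the functions
$t_j$ vanishing at a given point have independent differentials there.
Hence $S$ is smooth. Its dense open subset
$S^\circ=q^{-1}(Y\setminus D)$ satisfies
\begin{equation}\label{eq:product}
 (q,z_1,\ldots,z_r):S^\circ\xrightarrow{\ \sim\ }
 (Y\setminus D)\times(\CC^*)^r .
\end{equation}

Near a general point of $D_j$, with $j\le r$, choose coordinates
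$x_1,\ldots,x_n$ such that $D_j=\{x_1=0\}$. Then $t_j=x_1u$, where $u$ is
a nowhere vanishing fiber coordinate of $P$. Thus
$z_1,\ldots,z_r,u,x_2,\ldots,x_n$ are local coordinates on $S$, and
\begin{equation}\label{eq:local}
 q^*x_1=z_j^{m_j}/u .
\end{equation}
A meridian of $\{z_j=0\}$ therefore projects to a conjugate of
$\mu_j^{m_j}$. These meridians normally generate the kernel of
$\pi_1(S^\circ)\to\pi_1(S)$. Consequently the map $\pi_1(S^\circ)\to\Pi$
factors through $\pi_1(S)$.

\emph{Descent of the core.}
Let $c$, $B$, $p$ and $\mathcal L$ be given by Theorem~\ref{thm:core}. If
$p=0$, take $f$ to be the constant fibration. Suppose $p>0$. A section of
$\mathcal L^{\otimes k}$ restricts to a logarithmic tensor on $S^\circ$.
Compactify \eqref{eq:product} by $Y\times(\PP^1)^r$. The logarithmic
cotangent bundle is then the pullback of
\[
 \mathcal E=\Omega^1_Y(\log D)\oplus\mathcal O_Y^{\oplus r},
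\]
where the trivial summand has basis $dz_j/z_j$. Hence every section of
$\mathcal L^{\otimes k}$ comes from
$H^0(Y,(\bigwedge^p\mathcal E)^{\otimes k})$. In particular, the ratio of
two such sections lies in $\CC(Y)$. The field $\CC(B)$ is algebraic over
the field generated by these ratios, and $\CC(Y)$ is algebraically closed
in $\CC(S)$. Therefore $\CC(B)\subseteq\CC(Y)$, and $c=fq$ for a fibration
$f:Y\dashrightarrow B$.

\emph{The dimension drops.}
Suppose $p=n$. Then $f$ is birational, and $\mathcal L$ agrees generically
with $q^*K_Y$. By the preceding step, each section of
$\mathcal L^{\otimes k}$ has the form $q^*s$ with
$s\in H^0(Y,k(K_Y+D))$. For $j\le r$, equation~\eqref{eq:local} gives
\[
 q^*(dx_1\wedge\cdots\wedge dx_n)
 =z_j^{m_j-1}\Bigl(\frac{m_j\,dz_j}{u}-\frac{z_j\,du}{u^2}\Bigr)
 \wedge dx_2\wedge\cdots\wedge dx_n .
\]
This form vanishes to order exactly $m_j-1$ along $\{z_j=0\}$. Since
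$q^*s$ is regular on $S$, we obtain
\[
 m_j\ord_{D_j}(s)+k(m_j-1)\ge0 .
\]
Thus $s$ is a section of $k(K_Y+\Delta)$ for divisible $k$. As
$\mathcal L$ has Iitaka dimension $n$, the divisor $K_Y+\Delta$ is big,
contrary to hypothesis. Hence $p<n$.

\emph{The fiber group.}
Take the fiber $F$ of a bundle model of $f$ over a very general point. By
\eqref{eq:product}, $F\times(\CC^*)^r$ is a dense open subset of the
corresponding fiber $S_b\subset S$ of $c$. The image of $\pi_1(F)$ in
$\Pi$ is therefore contained in the image of
$\pi_1(S_b)\to\pi_1(S)\to\Pi$. The variety $S_b$ is special, so this image
is virtually nilpotent by Theorem~\ref{thm:special}.
\end{proof}

\section{Monodromy and nilpotent extensions}\label{sec:extensions}

We show that uniform nilpotency passes from the fiber and the base of a
fixed fibration to its total space. The group-theoretic part is the tensor
power argument of Hall~\cite{hall}. The geometric part is the following
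theorem of Deligne \cite[Corollaire~4.2.9]{deligne}: for a smooth
projective family over a smooth complex variety, the Zariski closure of
the monodromy group on rational cohomology has semisimple identity
component.

\begin{proposition}\label{prop:extension}
Fix a fibration $f:U\dashrightarrow B$ and an integer $J$. There is an
integer $J'$ such that the group $G$ of a Galois cover of $U$ is
$J'$-nilpotent whenever both $N_f$ and $G/N_f$ are $J$-nilpotent.
\end{proposition}

\begin{proof}
All subgroups of fundamental groups chosen below are independent of the
cover.

\emph{Removing the finite indices.}
Replace $f$ by a bundle model $U\to B$ with fiber $F$. Put $\pi=\pi_1(U)$,
and let $\Phi\triangleleft\pi$ be the image of $\pi_1(F)$. The group
$\Phi$ is finitely generated. The intersection $\Phi_0$ of its subgroups
of index at most $J$ is therefore normal in $\pi$ and has finite index
$a$ in $\Phi$.

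For a cover as in the statement, let $N\triangleleft G$ be the image of
$\Phi_0$. By Lemma~\ref{lem:induced}, $N$ is nilpotent of class at most
$J$, and $|N_f/N|\le a$. Inside $G/N$, intersect the centralizer of
$N_f/N$ with the inverse image of a nilpotent subgroup of $G/N_f$ of index
and class at most $J$. The result has index at most $a!\,J$ and class at
most $J+1$.

By Lemma~\ref{lem:uniform}, all the quotients $G/N$ factor through one
virtually nilpotent group $\pi/\Psi$. We may assume
$\Phi_0\subseteq\Psi$. Choose a finite-index subgroup $\pi'\supseteq\Psi$
such that $\pi'/\Psi$ is torsion-free and nilpotent. The image of $\Phi$
in $\pi/\Psi$ is finite, so
\[
 \Phi_0\subseteq\Phi\cap\pi'\subseteq\Psi .
\]
It follows that $\Phi\cap\pi'$ maps onto $N$. The image $G'$ of $\pi'$ has
index at most $[\pi:\pi']$ in $G$, and $G'/N$ is a quotient of
$\pi'/\Psi$.

Let $U'\to U$ and $B'\to B$ be the finite \'etale covers corresponding to
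$\pi'$ and to its image in $\pi_1(B)$. Then $U'\to B'$ is a bundle with
connected fiber, whose fundamental group has image $\Phi\cap\pi'$. Replace
$U$, $B$ and $G$ by $U'$, $B'$ and $G'$. We may now assume that $\pi_1(F)$
maps onto $N$, and that $N$ and $G/N$ are nilpotent of class at most a
fixed integer $c$.

\emph{The action on the abelianization.}
Shrinking $B$ changes neither $G$ nor $N$. We may therefore assume that
$U$ is the complement of a relative SNC divisor in a smooth projective
family over $B$, with fiber $\overline F$. Put $\Gamma=\pi_1(B)$. The
surjection
\[
 H_1(F,\ZZ)\twoheadrightarrow N_{\rm ab}
\]
is equivariant, where $\Gamma$ acts on the left by monodromy and on the
right by conjugation through $G/N$. The subgroup $\gamma_{c+1}\Gamma$ acts
trivially on the right. Hence $N_{\rm ab}$ is an equivariant quotient of
the module of coinvariants
\[
 A=H_1(F,\ZZ)_{\gamma_{c+1}\Gamma}.
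\]
This is a finitely generated abelian group, independent of the cover, on
which $\Gamma$ acts through a nilpotent group.

Let $A_0\subseteq A$ be the torsion subgroup. Let $A_1\supseteq A_0$ be
the saturation of the subgroup generated by the meridians of the
components of $\overline F\setminus F$. We claim that $\Gamma$ acts
through a finite group on each of
\begin{equation}\label{eq:graded}
 A_0,\qquad A_1/A_0,\qquad A/A_1 .
\end{equation}
The first group is finite. The second is torsion-free and is rationally
spanned by finitely many meridians, which $\Gamma$ permutes. The third is
torsion-free, and $(A/A_1)\otimes\QQ$ is an equivariant quotient of
$H_1(\overline F,\QQ)$. By Deligne's theorem, the Zariski closure of the
image of $\Gamma$ on this quotient has semisimple identity component. That
component is also nilpotent, hence trivial. This proves the claim.

\emph{A central series.}
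Let $\Gamma_0\le\Gamma$ be the finite-index subgroup acting trivially on
the groups \eqref{eq:graded}. Let $G_0\le G$ be the inverse image of its
image in $G/N$. Then $[G:G_0]\le[\Gamma:\Gamma_0]$.

The module $A^{\otimes k}$ has a filtration with $2k+1$ successive
quotients, on each of which $\Gamma_0$ acts trivially. Iterated
commutators give an equivariant surjection
\[
 A^{\otimes k}\twoheadrightarrow\gamma_kN/\gamma_{k+1}N .
\]
Thus $N$ has a $G_0$-invariant series of length at most
$\sum_{k=1}^c(2k+1)=c^2+2c$ whose factors are centralized by $G_0$. Since
$\gamma_{c+1}G_0\subseteq N$, the group $G_0$ is nilpotent of class at
most $c^2+3c$.
\end{proof}

\section{Induction on dimension and the proofs of the main theorems}\label{sec:induction}

We first find one quotient of general type whenever the Galois group is
far from nilpotent. Applying this to generic fibers gives
Theorem~\ref{thm:structure}. We conclude with its consequences and with
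the spectral estimate of Theorem~\ref{thm:main}.

\subsection{Existence of a quotient of general type}

\begin{proposition}\label{prop:absolute}
Let $U$ be a smooth complex quasi-projective variety. There are an integer
$J$ and a finite set $\mathcal A$ of fibrations of $U$ with
positive-dimensional bases such that every Galois cover $V\to U$ either
has $J$-nilpotent group, or has $V_f$ of general type for some
$f\in\mathcal A$.
\end{proposition}

\begin{proof}
We argue by induction on $n=\dim U$, the case $n=0$ being trivial. For
$n\ge1$, choose $Y$, $D$ and $M$ by Proposition~\ref{prop:test}. The
weights \eqref{eq:truncation} take only finitely many values. It is
therefore enough to find $J$ and $\mathcal A$ for the covers with one
given system of weights. Let $\Delta$ and $\Pi$ be the corresponding
boundary and group.

If $K_Y+\Delta$ is big, all these covers are of general type, and we take
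$\mathcal A=\{\mathrm{id}_U\}$.

Otherwise let $f:U\dashrightarrow B$ be given by
Proposition~\ref{prop:nonbig}, and fix a bundle model $U^\circ\to B^\circ$
with $U^\circ\subseteq Y\setminus D$. The meridian $\mu_j$ has order $e_j$
in $G$, and $m_j=e_j$ whenever $m_j$ is finite. Hence $G$ is a quotient of
$\Pi$. By Lemma~\ref{lem:induced}, $N_f$ is a quotient of one fixed
virtually nilpotent group. So $N_f$ is $J_1$-nilpotent, with $J_1$
independent of $V$.

Since $\dim B^\circ<n$, induction provides an integer $J_2$ and a finite
set $\mathcal A_2$ of fibrations of $B^\circ$. Put
$\mathcal A=\{gf:g\in\mathcal A_2\}$. Let $W\to B^\circ$ be the cover of
Lemma~\ref{lem:induced}. If $W_g$ is of general type for some
$g\in\mathcal A_2$, then so is $V_{gf}$. If not, $G/N_f$ is
$J_2$-nilpotent. Proposition~\ref{prop:extension} then shows that $G$ is
$J$-nilpotent, with $J$ independent of $V$.
\end{proof}

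The statement of Proposition~\ref{prop:absolute} is purely algebraic. It
therefore holds over every field abstractly isomorphic to $\CC$, and in
particular over the algebraic closure of the function field of a complex
variety.

\subsection{Enlarging the quotient}

\begin{proposition}\label{prop:relative}
Let $f:U\dashrightarrow B$ be a fibration. There are an integer $J_f$ and
a finite set $\mathcal A_f$ of fibrations of $U$, with bases of dimension
greater than $\dim B$, having the following property. If $V\to U$ is a
Galois cover with $V_f$ of general type, then either $N_f$ is
$J_f$-nilpotent, or $V_h$ is of general type for some $h\in\mathcal A_f$.
\end{proposition}

\begin{proof}
\emph{The generic fiber.}
Put $k=\CC(B)$ and $K=\CC(U)$. We work inside an algebraic closure of $K$.
It contains an algebraic closure $\bar k$ of $k$, and the field $L=\CC(V)$
of every Galois cover. The geometric generic fiber of a bundle model of
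$f$ is a smooth quasi-projective variety over $\bar k$ with function field
$K\bar k$.

Since $K/k$ is regular, restriction identifies $\Gal(K\bar k/K)$ with
$\Gal(\bar k/k)$. Hence
$L\cap K\bar k=K\cdot(L\cap\bar k)=K\cdot\CC(V_f)$. Thus $L\bar k$ is the
function field of a Galois cover of the geometric generic fiber, with
group $N_f$.

Apply Proposition~\ref{prop:absolute} to this fiber. We obtain an integer
$J_f$ and a finite set $\mathcal R$ of fields
$\bar k\subsetneq R\subseteq K\bar k$, each algebraically closed in
$K\bar k$. If $N_f$ is not $J_f$-nilpotent, then for some
$R\in\mathcal R$ the algebraic closure of $R$ in $L\bar k$ is of general
type over $\bar k$.

\emph{Descent.}
Each $R\in\mathcal R$ is finitely generated over $\bar k$, so it has
finitely many conjugates under $\Gal(K\bar k/K)$. Let $R'$ be the
algebraic closure of their compositum in $K\bar k$. It is Galois stable,
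and Galois descent gives
\[
 R'=k'\bar k,\qquad k'=R'\cap K .
\]
The field $k'$ is algebraically closed in $K$ and has positive
transcendence degree over $k$. It defines a fibration $h_R$ of $U$ whose
base has dimension greater than $\dim B$. Put
$\mathcal A_f=\{h_R:R\in\mathcal R\}$.

\emph{General type.}
Suppose that $V_f$ is of general type and that $N_f$ is not
$J_f$-nilpotent. Choose $R$ as in the first step, and put $h=h_R$. Every
element of $\Gal(K\bar k/K)$ extends to an automorphism of $L\bar k$
preserving $\bar k$, because $L\bar k/K$ is Galois. Hence the algebraic
closure in $L\bar k$ of every conjugate of $R$ is of general type. By
Lemma~\ref{lem:general-type}(ii), so is the algebraic closure of $R'$ in
$L\bar k$.

This last field equals $\CC(V_h)\bar k$. Indeed, $\CC(V_h)\bar k$ is
algebraic over $R'=k'\bar k$, and it is algebraically closed in $L\bar k$
because $L/\CC(V_h)$ is regular. It is also the function field of the
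geometric generic fiber of the fibration $V_h\dashrightarrow V_f$.
Lemma~\ref{lem:general-type}(i) now shows that $V_h$ is of general type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\mathcal F_0$ consist of the constant fibration, and put
$\mathcal F_{i+1}=\bigcup_{f\in\mathcal F_i}\mathcal A_f$. Each
$\mathcal F_i$ is finite, and its members have bases of dimension at least
$i$. Thus $\mathcal F=\bigcup_i\mathcal F_i$ is finite. Set
$J=\max_{f\in\mathcal F}J_f$.

Given $V$, consider the fibrations $f\in\mathcal F$ for which $V_f$ is of
general type. The constant fibration is one of them. Choose one whose base
has maximal dimension. By Proposition~\ref{prop:relative}, $N_f$ is
$J$-nilpotent.
\end{proof}

\subsection{Consequences and the spectral bound}

\begin{proposition}\label{prop:consequences}
Let $J$ and $\mathcal F$ be as in Theorem~\ref{thm:structure}.
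\begin{enumerate}[label=(\roman*)]
\item If a Galois cover $V\to U$ dominates no positive-dimensional variety
of general type, then its group is $J$-nilpotent.
\item If the group $G$ of a Galois cover is nonabelian simple and
$|G|>J!$, then for some $f\in\mathcal F$ the variety $V_f$ is of general
type and $\CC(V)=\CC(U)\cdot\CC(V_f)$.
\item If no Galois cover of $U$ dominates a positive-dimensional variety
of general type, then the profinite completion of $\pi_1(U)$ is virtually
nilpotent.
\item Assume the Bombieri--Lang conjecture, that rational points are never
Zariski dense on a positive-dimensional variety of general type over a
number field. If $U$ has a model over a ring of $S$-integers of a number
field with Zariski dense integral points, then the profinite completion of
$\pi_1(U)$ is virtually nilpotent.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $f$ by Theorem~\ref{thm:structure}. In (i), $V_f$ must be a point,
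so $N_f=G$. In (ii), a nilpotent subgroup of index at most $J$ would be
proper and would embed $G$ in a symmetric group of degree at most $J$.
Thus $N_f\ne G$, and simplicity gives $N_f=1$. Part (iii) follows from (i)
and Lemma~\ref{lem:uniform}.

In (iv), the Chevalley--Weil theorem shows that every Galois cover $V$ has
Zariski dense rational points over some number field. If $V$ dominated a
positive-dimensional variety of general type over $\CC$, it would do so
over that number field \cite[Theorem~1.1]{abramovich}, contradicting the
conjecture. Hence (iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $G$ is $J$-nilpotent by Proposition~\ref{prop:consequences}(i).
By Lemma~\ref{lem:uniform}, all the groups in question are quotients of
one virtually nilpotent quotient of $\pi_1(U)$. That group has polynomial
growth~\cite{wolf}. Hence there are constants $a,d\ge1$, independent of
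$V$, such that the balls $\mathcal B_r$ about the identity in the Cayley
graph of $G$ satisfy $|\mathcal B_r|\le ar^d$ for $r\ge1$.

Let $R$ be the largest integer with $|\mathcal B_R|\le|G|/2$. Then
\begin{equation}\label{eq:radius}
 a(R+1)^d>|G|/2 .
\end{equation}
By enlarging $C$ we may assume that $|G|$, and therefore $R$, is large.
The ratios $|\mathcal B_{r+1}|/|\mathcal B_r|$ for $0\le r<R$ have product
at most $aR^d$, so one of them is at most $(aR^d)^{1/R}$. Fix such an $r$.
If the generating set has $s$ elements, at most
$s\,|\mathcal B_{r+1}\setminus\mathcal B_r|$ edges leave $\mathcal B_r$.
Subtract its mean from the indicator function of $\mathcal B_r$. The
resulting function has squared norm at least $|\mathcal B_r|/2$, and its
Rayleigh quotient gives
\[
 \lambda_1(G)\le2s\bigl((aR^d)^{1/R}-1\bigr)
 =O\Bigl(\frac{\log R}{R}\Bigr).
\]
Together with \eqref{eq:radius}, this proves
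$\lambda_1(G)\le C|G|^{-\varepsilon}$ for $\varepsilon=1/(2d)$. Only
finitely many members of an expander family, or of an esperantist family,
can satisfy this inequality.
\end{proof}

\end{document}
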